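\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\End}{\operatorname{End}}
\newcommand{\vac}{\mathbf 1}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
{\Large\bf A short proof that simple vertex operator algebras\\[3pt]
are nondegenerate}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof, directly from the axioms, of Li's theorem that irreducible vertex algebras of countable dimension are nondegenerate in the sense of Etingof and Kazhdan. The proof covers arbitrary modules and arbitrary iterated Laurent series as coefficients. It uses neither Schur's lemma nor the density theorem.
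\end{abstract}

\section{Introduction}

Nondegeneracy of a vertex algebra arose in the work of Etingof and Kazhdan [EK] as a condition that makes some of the axioms of a braided vertex operator algebra redundant. For a vertex algebra $V$ and a $V$-module $W$, consider the linear maps
\begin{gather}
Z_n^W:\ V^{\otimes n}\otimes W\otimes \C((z_1))\cdots((z_n))
\longrightarrow W((z_1))\cdots((z_n)),\nonumber\\
v^{(1)}\otimes\cdots\otimes v^{(n)}\otimes w\otimes f\longmapsto
fY(v^{(1)},z_1)\cdots Y(v^{(n)},z_n)w.\label{eZ}
\end{gather}
Nondegeneracy asks for injectivity when $W=V$ and $w$ is fixed to be the vacuum vector. Etingof and Kazhdan established it for irreducible vacuum modules of affine Lie algebras. Li [Li1] then proved that if $V$ is irreducible and of countable dimension, then $Z_n^W$ is injective for all $n$ and all $W$. The purpose of this paper is to give a simpler proof of Li's theorem.

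Several earlier arguments bear on this theorem. Dong and Lepowsky [DL] and Dong and Mason [DM] treated one vertex operator with constant coefficients, for simple vertex operator algebras and irreducible modules. The proof in [Li1] uses weak commutativity and weak associativity to make $\ker Z_n^W$ a module for a tensor product vertex algebra. It then classifies the possible submodules by Schur's lemma and the Jacobson density theorem. Li later extended nondegeneracy to nonlocal vertex algebras ([Li2], Section 3; see also [Li3]). That argument is shorter: it lets $V$ act on the first tensor factor only, applies the classification of submodules, and proceeds by induction on $n$. For constant coefficients, Dong, Ren and Yang gave short proofs by weak associativity, the density theorem and induction ([DRY1], Lemmas 3.4 and 5.1; [DRY2], Propositions 4.2 and 4.3; see [Y] for superalgebras). These later proofs are the closest to ours.

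We simplify them in two ways. First, we never study a kernel in several variables. For a module $M$ we single out a space $M\langle z\rangle$ of Laurent series to which every $Y(v,z)$ can be applied, and prove that
$$V\otimes M\langle z\rangle\longrightarrow M((z)),\qquad
v\otimes w(z)\longmapsto Y(v,z)w(z)$$
is injective. The map $Z_n^W$, coefficients included, is a restriction of such a map followed by $Z_{n-1}^W$. Second, we replace Schur's lemma, the density theorem and the classification of submodules by a single observation: a shortest relation, unless it has only one term, produces a linear operator on $V$ with empty spectrum. No such operator exists in countable dimension.

Three ingredients are borrowed. The idea of acting on a relation by associativity goes back to [DL] and [DM], and Lemma \ref{lstable} is a version of the corresponding step in [Li1], [Li2] and [DRY1]. Passing to a shortest relation is the classical device of Artin's proof of the independence of characters. The dimension count with $\C(t)$ is the one used by Amitsur [A] and Dixmier [Di]. All three steps are carried out in full below.

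\section{The main result}

We first fix the definitions, then prove a statement in one variable and deduce the theorem from it. Vector spaces and tensor products are over $\C$, and ``countable'' includes ``finite.''

\begin{de}
A {\em vertex algebra} (cf.\ [LL]) consists of a vector space $V$, a vector $\vac\in V$ and a bilinear map
$$V\times V\to V((z)),\qquad
(v,w)\mapsto Y(v,z)w=\sum_{i\in\Z}v_iw\,z^{-i-1},$$
such that $Y(\vac,z)w=w$, $Y(v,z)\vac\in v+zV[[z]]$, and the Jacobi identity holds. In components, this identity reads
\begin{equation}\label{ejacobi}
\sum_{j\ge0}\binom lj(a_{m+j}v)_{l+k-j}w
=\sum_{j\ge0}(-1)^j\binom mj
\bigl(a_{l+m-j}v_{k+j}w-(-1)^mv_{m+k-j}a_{l+j}w\bigr)
\end{equation}
for $a,v,w\in V$ and $k,l,m\in\Z$. A {\em $V$-module} is a vector space $M$ with a bilinear map $V\times M\to M((z))$, written in the same way, which satisfies $Y(\vac,z)w=w$ and (\ref{ejacobi}) for $w\in M$. We call $V$ {\em irreducible} if $V\ne0$ and the only subspaces of $V$ stable under all the operators $a_m$ are $0$ and $V$.
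\end{de}

Put $K_0=\C$ and $K_n=K_{n-1}((z_n))$, so that $K_n=\C((z_1))\cdots((z_n))$.

\begin{de}
A vertex algebra $V$ is {\em nondegenerate} if, for each $n\ge1$, the map $Z_n^V$ of (\ref{eZ}) is injective on $V^{\otimes n}\otimes\vac\otimes K_n$.
\end{de}

\begin{rem}
The definitions in [EK] and [Li1] use the coefficient rings $\C(z_1,\dots,z_n)$ and $\C((z_1,\dots,z_n))$, respectively. Both embed in $K_n$, so the condition above, which is that of [Li2], implies both versions.
\end{rem}

Let $M$ be a $V$-module. The operators $a_i$ act on $M((z))$ coefficientwise, and we set
$$M\langle z\rangle=\{w(z)\in M((z))\mid
\mbox{for each $a\in V$, $a_iw(z)=0$ for all large $i$}\}.$$
For $v\in V$ and $w(z)=\sum_p w_pz^p\in M\langle z\rangle$, define
\begin{equation}\label{emu}
\mu_M(v\otimes w(z))=Y(v,z)w(z)=\sum_{i,p}v_iw_p\,z^{p-i-1}.
\end{equation}
In the nonzero terms $p$ is bounded below and $i$ is bounded above. Hence each power of $z$ occurs only finitely often, and the sum lies in $M((z))$. The statement in one variable is the following.

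\begin{prop}\label{pone}
If $V$ is an irreducible vertex algebra of countable dimension, then $\mu_M:V\otimes M\langle z\rangle\to M((z))$ is injective for every $V$-module $M$.
\end{prop}

The Jacobi identity enters only through the next lemma. For $X\in V\otimes M\langle z\rangle$ we write $a_mX$ for $(a_m\otimes1)X$.

\begin{lem}\label{lstable}
If $\mu_M(X)=0$, then $\mu_M(a_mX)=0$ for all $a\in V$ and $m\in\Z$.
\end{lem}

\begin{proof}
Write $X=\sum_{s=1}^r v^{(s)}\otimes w^{(s)}(z)$, and choose $l\ge0$ with $a_iw^{(s)}(z)=0$ for all $s$ and all $i\ge l$. Let $v=v^{(s)}$ and let $w$ be the coefficient of $z^p$ in $w^{(s)}(z)$. The terms of (\ref{ejacobi}) containing $a_{l+j}w$ vanish. Multiplying (\ref{ejacobi}) by $z^{-k-1}$ and summing over $k$ therefore gives
$$\sum_{j=0}^l\binom lj z^{l-j}\,Y(a_{m+j}v,z)w=S_m(z)Y(v,z)w,
\qquad S_m(z)=\sum_{j\ge0}\binom mj(-z)^ja_{l+m-j}.$$
Now multiply by $z^p$ and sum over $p$ and $s$. Each power of $z$ receives finitely many terms, by the bounds noted after (\ref{emu}) and because $S_m(z)\in(\End M)[[z]]$. We obtain
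\begin{equation}\label{erec}
\sum_{j=0}^l\binom lj z^{l-j}\mu_M(a_{m+j}X)=S_m(z)\mu_M(X)=0
\qquad\mbox{for all }m\in\Z.
\end{equation}
If $\mu_M(a_{m+j}X)=0$ for all $j\ge1$, then (\ref{erec}) says that $z^l\mu_M(a_mX)=0$. Since $a_mX=0$ for large $m$, the lemma follows by descending induction on $m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pone}]
Suppose that $\ker\mu_M\ne0$. Among the finite-dimensional subspaces $E\subset M\langle z\rangle$ for which
$$R=\ker\mu_M\cap(V\otimes E)\ne0,$$
choose one of least dimension. For $\lambda\in E^*$, let $P_\lambda:R\to V$ be the restriction of $1\otimes\lambda$. Then {\em $P_\lambda$ is bijective whenever $\lambda\ne0$.} Indeed, its kernel is $\ker\mu_M\cap(V\otimes\ker\lambda)$, which is zero by the choice of $E$. Its image is thus nonzero, and is stable under all $a_m$ by Lemma \ref{lstable}, so it equals $V$.

If $\dim E=1$, surjectivity gives $\vac\otimes w(z)\in R$ for some nonzero $w(z)\in E$. This is impossible, since $\mu_M(\vac\otimes w(z))=w(z)$.

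If $\dim E\ge2$, take linearly independent $\lambda,\nu\in E^*$ and put $T=P_\nu P_\lambda^{-1}\in\End V$. Then
$$T-c=P_{\nu-c\lambda}P_\lambda^{-1}$$
is invertible for every $c\in\C$. So $g(T)$ is invertible for every nonzero polynomial $g$, and $V$ is a nonzero vector space over $\C(t)$, with $t$ acting as $T$. This contradicts the countability of $\dim V$, since the elements $(t-c)^{-1}$, $c\in\C$, are linearly independent over $\C$.
\end{proof}

Li's theorem now follows by composing injective maps.

\begin{thm}[{[Li1]}]\label{tmain}
Suppose that the vertex algebra $V$ is irreducible and has countable dimension. Then $Z_n^W$ is injective for all $V$-modules $W$ and all $n\ge1$. In particular, $V$ is nondegenerate.
\end{thm}

\begin{proof}
We use induction on $n$, starting from the identity map $Z_0^W$ of $W$. Let
$$M=V^{\otimes(n-1)}\otimes W\otimes K_{n-1}$$
be the domain of $Z_{n-1}^W$, and let $V$ act on the factor $W$ alone. Then $M$ is a direct sum of copies of $W$, hence a $V$-module. For $u\in V^{\otimes(n-1)}$, $v\in V$, $w\in W$ and $f=\sum_pf_pz_n^p\in K_{n-1}((z_n))$, the rule
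$$u\otimes v\otimes w\otimes f\longmapsto
v\otimes\sum_p(u\otimes w\otimes f_p)z_n^p$$
maps the domain of $Z_n^W$ into $V\otimes M\langle z_n\rangle$, because $a_i$ kills the series on the right as soon as it kills $w$. This map is injective, as one sees by letting $u$, $v$ and $w$ run through bases. Follow it by
$$V\otimes M\langle z_n\rangle\xrightarrow{\ \mu_M\ }M((z_n))
\xrightarrow{\ Z_{n-1}^W\ }W((z_1))\cdots((z_{n-1}))((z_n)),$$
where $Z_{n-1}^W$ is applied to each coefficient. The composite sends $u\otimes v\otimes w\otimes f$ to
$$\sum_{i,p}Z_{n-1}^W(u\otimes v_iw\otimes f_p)\,z_n^{p-i-1}
=Z_n^W(u\otimes v\otimes w\otimes f).$$
The two arrows are injective by Proposition \ref{pone} and the induction hypothesis, so $Z_n^W$ is injective. Taking $W=V$ gives nondegeneracy.
\end{proof}

A vertex operator algebra as defined in [FLM] and [FHL] is a countable direct sum of finite-dimensional weight spaces. Its submodules are stable under $L(-1)$, and so are ideals by the skew symmetry $Y(u,z)v=e^{zL(-1)}Y(v,-z)u$ (see [FHL]). Theorem \ref{tmain} therefore yields the following consequence, as in [Li1].

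\begin{coro}
A simple vertex operator algebra $V$ is nondegenerate, and $Z_n^W$ is injective for all $V$-modules $W$ and all $n\ge1$. \qed
\end{coro}

\begin{rem}
Countability was used only in the last sentence of the proof of Proposition \ref{pone}, and it cannot be omitted. The field $V=\C(t)$, with $Y(a,z)b=ab$, is an irreducible vertex algebra, and $Z_2^V$ kills $(t\otimes1-1\otimes t)\otimes\vac\otimes1$.
\end{rem}

\begin{thebibliography}{DRY2}

\bibitem[A]{A} S. A. Amitsur, Algebras over infinite fields, {\em Proc. Amer. Math. Soc.} {\bf 7} (1956), 35--48.

\bibitem[Di]{Di} J. Dixmier, Repr\'esentations irr\'eductibles des alg\`ebres de Lie nilpotentes, {\em An. Acad. Brasil. Ci.} {\bf 35} (1963), 491--519.

\bibitem[DL]{DL} C. Dong and J. Lepowsky, {\em Generalized Vertex Algebras and Relative Vertex Operators}, Progress in Math. {\bf 112}, Birkh\"auser, 1993.

\bibitem[DM]{DM} C. Dong and G. Mason, On quantum Galois theory, {\em Duke Math. J.} {\bf 86} (1997), 305--321.

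\bibitem[DRY1]{DRY1} C. Dong, L. Ren and C. Yang, Orbifold theory for vertex algebras and Galois correspondence, arXiv:2302.09474.

\bibitem[DRY2]{DRY2} C. Dong, L. Ren and C. Yang, Hopf actions on vertex algebras, arXiv:2310.08506.

\bibitem[EK]{EK} P. Etingof and D. Kazhdan, Quantization of Lie bialgebras, V, arXiv:math/9808121.

\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic approaches to vertex operator algebras and modules, {\em Mem. Amer. Math. Soc.} {\bf 104} (1993).

\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, {\em Vertex Operator Algebras and the Monster}, Academic Press, 1988.

\bibitem[LL]{LL} J. Lepowsky and H. Li, {\em Introduction to Vertex Operator Algebras and Their Representations}, Progress in Math. {\bf 227}, Birkh\"auser, 2004.

\bibitem[Li1]{Li1} H. Li, Simple vertex operator algebras are nondegenerate, arXiv:math/0204309.

\bibitem[Li2]{Li2} H. Li, Constructing quantum vertex algebras, arXiv:math/0505293.

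\bibitem[Li3]{Li3} H. Li, Quantum vertex $F((t))$-algebras and their modules, arXiv:0903.0186.

\bibitem[Y]{Y} C. Yang, $Y(z)$-injective vertex superalgebras and Hopf actions, arXiv:2509.03989.

\end{thebibliography}

\end{document}
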